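# Tomaszewski's Problem in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=\sum_{i=1}^n x_iz_i$, where $z_i\in\mathbb R^2$, $\sum_i|z_i|^2=1$, and the $x_i$ are independent uniform signs. Three vectors at angles of $120^\circ$ give $\Pr[|X|\le1]=1/4$. We prove that this is the minimum over all configurations of vectors of equal length. For arbitrary lengths we prove $\Pr[|X|\le 1]\ge0.21$, improving the bound $0.035$ of Dvořák and Klein. Whether $1/4$ is the minimum in general remains open.

The proofs combine elimination of one vector, a cubic Chebyshev-type inequality, and a sign-flipping argument.

## 1 Introduction

### 1.1 Background

Tomaszewski [5] asked whether a real Rademacher sum lies within one standard deviation of its mean with probability at least $1/2$. Keller and Klein [7] proved that it does. Dvořák and Klein [4, Section 7] then raised the problem for vectors.

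**Problem 1.1.** Determine
$$T_d=\inf\ \Pr\Big[\Big|\sum_i x_iz_i\Big|\le1\Big],$$
where the infimum is over finite sequences $z_1,\dots,z_n\in\mathbb R^d$ with $\sum_i|z_i|^2=1$, and $|\cdot|$ is the Euclidean norm.

Thus $T_1=1/2$. The first open case, $d=2$, has two other natural formulations:

- *Complex weights.* If $z_1,\dots,z_n\in\mathbb C$ and $\sum|z_i|^2=1$, what proportion of the sums $\pm z_1\pm\dots\pm z_n$ must lie in the closed unit disc?
- *Quadratic forms.* If $B$ is positive semidefinite of rank at most two, how small can $\Pr[x^{\mathsf T}Bx\le\operatorname{tr}B]$ be?

The second formulation arises in robust optimization. Ben-Tal, Nemirovski and Roos [1] conjectured that this probability is at least $1/4$ for every symmetric matrix $B$. Yuan [10] disproved the conjecture in that generality.

Lower bounds valid for every $B$ were obtained by He, Luo, Nie and Zhang [6], who proved $1/87$, and by Veraar [9], who proved $0.031$. Dvořák and Klein [4] proved $T_d>0.035$ for all $d$, and we know of no better published bound for $d=2$. They also gave examples showing that $T_2\le1/4$ and $T_3\le3/16$.

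### 1.2 Our results

Our first result holds for every planar configuration.

**Theorem 1.2.** *Let $X=\sum_{i=1}^nx_iz_i$, where $z_i\in\mathbb R^2$ and $\sum_i|z_i|^2=1$. Then*
$$\Pr[|X|\le1]\ge0.21 .$$

Hence $0.21\le T_2\le0.25$. Since $3/16<0.21$, the first three constants are distinct:
$$T_1>T_2>T_3 .$$

Our second result gives the constant $1/4$ in three cases.

**Theorem 1.3.** *In the setting of Theorem 1.2, we have $\Pr[|X|\le1]\ge1/4$ whenever one of the following holds:*

*(a) all the $z_i$ have the same length;*

*(b) $|z_i|\le1/3$ for all $i$;*

*(c) $n\le4$.*

Part (a) says that for any $n$ unit vectors in the plane, at least a quarter of the signed sums have length at most $\sqrt n$. Equality holds for three vectors at angles of $120^\circ$, so this settles the planar problem for equal lengths. The corresponding case on the line is due to van Zuijlen [8]. There the sum is binomial, whereas in the plane the $n$ directions are arbitrary.

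We expect that $T_2=1/4$, but we do not prove it. Section 7 describes what is missing.

### 1.3 Our tools

**Elimination of one vector.** We apply the theorem of Keller and Klein in the direction perpendicular to one vector $z_i$. We then use the sign of $z_i$ to cancel the parallel component. Each step costs a factor of $1/2$, and the only further loss is the probability that the parallel component is too large. Eliminating a large weight and exploiting the symmetry of the rest are standard devices on the line; see [1, 7].

**A cubic Chebyshev-type inequality.** We bound the indicator of $\{|X|\le1\}$ from below by $(1-|X|^2)(1-b|X|^2)^2$. Polynomial minorants are classical, and refinements of Chebyshev's inequality appear in the scalar problem in [3, 7]. In the plane, the expectation of this cubic has a simple closed form. For the best $b$ it equals $1/4$ at the extremal triple.

**Flipping a sign.** The cubic gives full weight only to the origin. By changing one sign, we send sums near the origin to other sums in the disc, which the cubic undercounts. This recovers the remaining loss in Theorem 1.3(a) and (b). Single-coordinate flips are also used in [7] to compare the probabilities of segments.

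**Organization of the paper.** Section 2 contains notation, the results we quote, and the division into cases. Section 3 presents the elimination argument, and Section 4 the cubic inequality. We finish the proof of Theorem 1.2 in Section 5, and that of Theorem 1.3 in Section 6. Open problems appear in Section 7, and two numerical inequalities are checked in Appendix A.

## 2 Preliminaries and Structure of the Proof

### 2.1 Notation

**Setting.** Throughout, $X=\sum_ix_iz_i$, where the $z_i\in\mathbb R^2$ are nonzero and $\sum_i|z_i|^2=1$. We write $Y=|X|^2$, so that $\mathbb EY=1$. Decimal numbers are exact unless we write $\approx$.

**The covariance matrix.** The matrix $\Sigma=\sum_iz_iz_i^{\mathsf T}$ has trace $1$. Denote its eigenvalues by $\lambda\ge1-\lambda$, and put
$$\tau=\operatorname{tr}\Sigma^2=1-2\lambda(1-\lambda)\ge\tfrac12 .$$
Since $\lambda^3+(1-\lambda)^3=1-3\lambda(1-\lambda)$, we have
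$$\operatorname{tr}\Sigma^3=\frac{3\tau-1}{2}.\tag{1}$$

**Shares.** For each $i$, let
$$e_i=\frac{z_i}{|z_i|},\qquad r_i=|z_i|^2,\qquad h_i=e_i^{\mathsf T}\Sigma e_i=\sum_j\langle z_j,e_i\rangle^2,\qquad t_i=\frac{r_i}{h_i}.$$
Here $h_i$ is the variance of $X$ in the direction of $z_i$. The number $t_i\in(0,1]$ is the fraction of this variance supplied by $z_i$, and we call it the *share* of $z_i$. Note that
$$\sum_ir_i=1,\qquad\sum_ir_ih_i=\tau,\qquad1-\lambda\le h_i\le\lambda .\tag{2}$$

### 2.2 Two results on real sums

Let $\overline\Phi(s)=\Pr[Z\ge s]$, where $Z$ is a standard Gaussian. We use the following two theorems. In both, $W=\sum_ia_ix_i$, where the $a_i$ are real and $\sigma^2=\sum_ia_i^2$.

**Theorem 2.1** (Keller and Klein [7]). $\Pr[|W|\le\sigma]\ge1/2$.

**Theorem 2.2** (Bentkus and Dzindzalieta [2]). *If $\sigma>0$, then for every real $s$,*
$$\Pr[W\ge s\sigma]\le c_*\overline\Phi(s),\qquad\text{where }c_*=\frac1{4\overline\Phi(\sqrt2)}<3.18 .$$

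### 2.3 Hard cases for the proof

Three configurations explain the shape of the argument.

1. Take three vectors of length $1/\sqrt3$ that sum to zero. Then $X=0$ when all signs agree, and $|X|=2/\sqrt3$ otherwise. Hence $\Pr[|X|\le1]=1/4$.
2. Take two orthogonal vectors. Then $Y\equiv1$, so a continuous minorant of the indicator of the disc gives no positive bound. Both shares equal $1$, and elimination applies.
3. Take many short vectors. The shares can all be close to $0$, and elimination gives nothing. Here the cubic inequality applies.

For completeness, we recall the example of [4] in $\mathbb R^3$:
$$z_{1,2}=\Big(\sqrt{\tfrac7{30}},\pm\tfrac13,\pm\tfrac15\Big),\qquad z_3=\big(0,\tfrac13,-\tfrac15\big),\qquad z_4=z_5=\big(0,0,\tfrac15\big).$$
The sum lies in the unit ball exactly when $x_2=x_3=-x_1$ and $(x_4,x_5)\ne(x_1,x_1)$. This has probability $3/16$.

### 2.4 Structure of the proof

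The proof of Theorem 1.2 has two cases.

**Case 1: some share is at least $0.45$.** We eliminate a vector with such a share (Section 3).

**Case 2: all shares are at most $0.45$.** We apply the cubic inequality, with $b$ chosen according to $\lambda$ (Section 5).

Theorem 1.3(c) follows from elimination. Parts (a) and (b) combine the cubic inequality with sign flips.

## 3 Theorem 1.2 for $\max_it_i\ge0.45$, via Elimination

**Proposition 3.1.** *Fix an index $i$.*

*(a) If $\sum_{j\ne i}|\langle z_j,e_i\rangle|\le\sqrt{r_i}+\sqrt{h_i}$, then $\Pr[|X|\le1]\ge1/4$.*

*(b) If $t_i<1$, then*
$$\Pr[|X|\le1]\ge\frac14-c_*\overline\Phi\left(\sqrt{\frac{1+\sqrt{t_i}}{1-\sqrt{t_i}}}\right).$$

If $t_i=1$, then all the other vectors are perpendicular to $z_i$, and part (a) applies.

*Proof.* Rotate the plane so that $z_i=(a,0)$ with $a>0$, and write $h=h_i$. Then
$$X=(ax_i+U,\ V),$$
where $U$ and $V$ are real Rademacher sums in the signs other than $x_i$. Their variances are $h-a^2$ and $1-h$, respectively. They need not be independent of each other.

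Consider the event
$$\mathcal E=\big\{V^2\le1-h\big\}\cap\big\{|U|\le a+\sqrt h\big\}.$$
Theorem 2.1, applied to $V$, gives
$$\Pr[\mathcal E]\ge\frac12-\Pr\big[|U|>a+\sqrt h\big].$$

Since $a\le\sqrt h$, on $\mathcal E$ we have $\big||U|-a\big|\le\sqrt h$. One of the two values of $x_i$ satisfies $|ax_i+U|=\big||U|-a\big|$, and for this value $|X|^2\le h+(1-h)=1$. The sign $x_i$ is independent of $(U,V)$, and $U$ is symmetric. Therefore
$$\Pr[|X|\le1]\ge\frac12\Pr[\mathcal E]\ge\frac14-\Pr\big[U>a+\sqrt h\big].\tag{3}$$

Under the assumption of (a), the last probability is zero. For (b), apply Theorem 2.2 to $U$, noting that
$$\frac{a+\sqrt h}{\sqrt{h-a^2}}=\sqrt{\frac{\sqrt h+a}{\sqrt h-a}}=\sqrt{\frac{1+\sqrt{t_i}}{1-\sqrt{t_i}}}.\qquad\square$$

*Proof of Theorem 1.2 in Case 1.* By the remark after Proposition 3.1, we may assume $0.45\le t_i<1$. Since $0.45>(65/97)^2$,
$$\frac{1+\sqrt{t_i}}{1-\sqrt{t_i}}>\frac{162}{32}=2.25^2 .$$
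We check in Appendix A.1 that $\overline\Phi(2.25)<0.0125$. Hence
$$\Pr[|X|\le1]\ge0.25-3.18\cdot0.0125>0.21 .\qquad\square$$

*Proof of Theorem 1.3(c).* Let $z_i$ be a longest vector, and put $a=|z_i|$ and $h=h_i$. Since $n\le4$, we have $\sqrt h\le2a$, or equivalently $3(\sqrt h-a)\le\sqrt h+a$. By the Cauchy–Schwarz inequality,
$$\sum_{j\ne i}|\langle z_j,e_i\rangle|\le\sqrt{3(h-a^2)}\le\sqrt h+a .$$
Proposition 3.1(a) now applies. $\square$

## 4 A Cubic Chebyshev-Type Inequality

Define
$$S=\tau-\sum_ir_i^2,\qquad D=4\tau-1-\sum_ir_i^2\,(1+6h_i-4r_i).\tag{4}$$

**Proposition 4.1.** *For every $b\in[0,2]$,*
$$\Pr[Y\le1]\ \ge\ \mathbb E(1-Y)_+\ \ge\ 4bS-4b^2D .\tag{5}$$

*Proof.* The first inequality holds because $Y\ge0$. For $y\in[0,1]$ we have $|1-by|\le1$, and hence
$$(1-y)_+\ge(1-y)(1-by)^2\qquad\text{for all }y\ge0 .$$
It therefore suffices to show that $\mathbb E[(1-Y)(1-bY)^2]=4bS-4b^2D$.

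**Reduction to traces.** Let $G=(\langle z_i,z_j\rangle)_{i,j}$ be the Gram matrix. Put $R=\operatorname{diag}(r_1,\dots,r_n)$ and $H=G-R$. The matrix $H$ has zero diagonal, and
$$Q:=Y-1=2\sum_{i<j}H_{ij}x_ix_j .$$
We have $\mathbb EQ=0$ and $\mathbb EQ^2=2\operatorname{tr}H^2$. A product of three monomials $x_ix_j$ with $i<j$ has nonzero mean exactly when the three pairs form a triangle. Thus
$$\mathbb EQ^3=48\sum_{i<j<k}H_{ij}H_{jk}H_{ik}=8\operatorname{tr}H^3 .$$
Consequently,
$$\begin{aligned}\mathbb E[(1-Y)(1-bY)^2]&=-\mathbb E[Q(1-b-bQ)^2]\\&=2b(1-b)\,\mathbb EQ^2-b^2\,\mathbb EQ^3\\&=4b\operatorname{tr}H^2-4b^2\big(\operatorname{tr}H^2+2\operatorname{tr}H^3\big).\end{aligned}$$

**Computing the traces.** The matrices $G$ and $\Sigma$ have the same nonzero eigenvalues. Also $G_{ii}=r_i$ and $(G^2)_{ii}=r_ih_i$. Hence
$$\operatorname{tr}H^2=\tau-\sum_ir_i^2=S .$$
Using (1), we get
$$\begin{aligned}\operatorname{tr}H^3&=\operatorname{tr}G^3-3\operatorname{tr}(G^2R)+3\operatorname{tr}(GR^2)-\operatorname{tr}R^3\\&=\frac{3\tau-1}2-3\sum_ir_i^2h_i+2\sum_ir_i^3 .\end{aligned}$$
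It follows that $\operatorname{tr}H^2+2\operatorname{tr}H^3=D$, as required. $\square$

For the extremal triple, $S=1/6$ and $D=1/9$. With $b=3/4$, both inequalities in (5) are then equalities.

## 5 Theorem 1.2 for $\max_it_i\le0.45$

Assume that $r_i\le0.45\,h_i$ for all $i$. We bound $D$ by an affine function of $S$, and then choose $b$ so that $S$ cancels in (5).

**Moment step.** Put $L=1+4.2\lambda$. By the assumption,
$$1+6h_i-4r_i\ge1+4.2h_i=L-4.2(\lambda-h_i).$$
Since $\lambda-h_i\ge0$, we may use $r_i\le0.45h_i$ once more to obtain
$$\sum_ir_i^2(1+6h_i-4r_i)\ge L\sum_ir_i^2-1.89\sum_ir_ih_i(\lambda-h_i).$$
By (2) and Jensen's inequality, $\sum_ir_ih_i^2\ge\tau^2$. So the last sum is at most $\tau(\lambda-\tau)$. Substituting in (4), and using $\sum_ir_i^2=\tau-S$, gives
$$D\le LS-K,\qquad\text{where }K=1-3\tau+2.31\lambda\tau+1.89\tau^2 .\tag{6}$$

**Chebyshev-type step.** Apply Proposition 4.1 with $b=1/L\in(0,1)$. By (6),
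$$\Pr[Y\le1]\ge\frac{4S}L-\frac{4(LS-K)}{L^2}=\frac{4K}{L^2}.$$
The right-hand side depends only on $\lambda$. We show in Appendix A.2 that
$$4K>0.21\,L^2\qquad\text{for all }\lambda\in[1/2,1].\tag{7}$$
This completes the proof of Theorem 1.2. $\square$

## 6 Theorem 1.3(a) and (b), via Sign Flips

We improve the first inequality in (5). Let $I=\{x\in\{-1,1\}^n:Y(x)\le1\}$. For any real $\theta$,
$$(1-\theta)\Pr[Y\le1]-\mathbb E(1-Y)_+=2^{-n}\sum_{x\in I}\big(Y(x)-\theta\big).$$
Hence, for $\theta<1$,
$$\sum_{x\in I}\big(Y(x)-\theta\big)\ge0\quad\Longrightarrow\quad\Pr[Y\le1]\ge\frac{\mathbb E(1-Y)_+}{1-\theta}.\tag{8}$$
In each of the two cases we find a $\theta$ that satisfies both the hypothesis of (8) and
$$\mathbb E(1-Y)_+\ge\frac{1-\theta}4 .$$

### 6.1 Equal lengths

By Theorem 1.3(c), we may assume $n\ge5$. Here $r_i=1/n$ for all $i$. Let
$$\varepsilon=\frac1{2(n-2)}\le\frac16,\qquad\theta=\varepsilon^2 .$$

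**Chebyshev-type step.** Write $\tau=\frac12+\eta$, where $\eta\ge0$. By (2) and (4),
$$S=\frac12\Big(1-\frac2n\Big)+\eta,\qquad D=\Big(1-\frac2n\Big)^2+\eta\Big(4-\frac6n\Big).$$
We have $S>0$ and
$$D-S=\Big(1-\frac2n\Big)\Big(\frac12-\frac2n\Big)+\eta\Big(3-\frac6n\Big)\ge0 .$$
So $b=S/(2D)$ is admissible in Proposition 4.1, which gives $\mathbb E(1-Y)_+\ge S^2/D$. Furthermore,
$$D-4S^2=\eta\Big(\frac2n-4\eta\Big)\le\frac1{4n^2},\qquad D\ge\Big(1-\frac2n\Big)^2 .$$
Therefore
$$\mathbb E(1-Y)_+\ge\frac14\Big(1-\frac1{4(n-2)^2}\Big)=\frac{1-\theta}4 .$$

**Flipping step.** Call $x$ *central* if $|X(x)|<\varepsilon$. Only central points contribute negatively to the sum in (8), and each contributes at least $-\varepsilon^2$.

Let $x$ be central, and write $X=X(x)$. Since $\sum_ix_i\langle X,z_i\rangle=|X|^2\ge0$, there is an index $i$ with $x_i\langle X,z_i\rangle\ge0$. Fix such an index, and let $x'$ be obtained from $x$ by flipping $x_i$. Then
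$$Y(x')=|X|^2-4x_i\langle X,z_i\rangle+\frac4n\le\frac1{36}+\frac45<1,$$
so $x'\in I$. On the other hand,
$$|X(x')|\ge\frac2{\sqrt n}-\varepsilon\ge\sqrt{n+1}\;\varepsilon .$$
The last inequality is equivalent to $\sqrt n+\sqrt{n(n+1)}\le4(n-2)$. This holds because the left-hand side is at most $\sqrt n+n+\frac12\le2n\le4(n-2)$.

Thus $x'$ contributes at least $n\varepsilon^2$ to the sum in (8). Any point has $n$ neighbours in the cube, so it is the image of at most $n$ central points. The sum is therefore nonnegative, and (8) gives $\Pr[Y\le1]\ge1/4$. $\square$

### 6.2 Lengths at most $1/3$

Let $a=\max_i|z_i|\le1/3$, attained at $z_1$, say. We take $\theta=a^2$.

**Chebyshev-type step.** Proposition 4.1 with $b=1/4$ gives
$$\mathbb E(1-Y)_+\ge S-\frac D4=\frac14\Big(1-\sum_ir_i^2\,(4r_i+3-6h_i)\Big).$$
By (2) we have $h_i\ge1-\lambda$, and so $3-6h_i\le3(\lambda-h_i)$. Also $r_i\le a^2$ and $\lambda-h_i\ge0$. Hence
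$$\sum_ir_i^2(4r_i+3-6h_i)\le4a^4+3a^2\sum_ir_i(\lambda-h_i)=4a^4+3a^2(\lambda-\tau).$$
Since $\lambda-\tau=(2\lambda-1)(1-\lambda)\le1/8$, the right-hand side is at most $\big(\frac49+\frac38\big)a^2<a^2$. Therefore $\mathbb E(1-Y)_+\ge(1-\theta)/4$.

**Flipping step.** Partition the cube into pairs $\{x,x'\}$ that differ only in the first coordinate. If $Y\ge a^2$ at both points, then the pair contributes a nonnegative amount to the sum in (8).

Otherwise, say $|X(x)|<a$. Then $|X(x')|<3a\le1$, so both points lie in $I$. The parallelogram law gives $Y(x)+Y(x')\ge2a^2$, and the contribution is again nonnegative.

By (8), $\Pr[Y\le1]\ge1/4$. This completes the proof of Theorem 1.3. $\square$

## 7 Open Problems

**The sharp constant in the plane.** Our results support the following statement.

**Conjecture 7.1.** $T_2=1/4$.

When some share is large, the only loss in our argument is the tail probability in (3). This loss is already below $0.003$ when $t_i\ge2/3$, as is the case whenever $|z_i|^2\ge2/3$. To remove it, one could try to charge it to the outcomes that (3) discards, such as those in which both values of $x_i$ lead into the disc. We have not been able to do so.

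Both of our main estimates are weak near a share of $1/2$. Consider three vectors of length $1/2$ at angles of $120^\circ$, together with many tiny vectors that keep $\Sigma$ a multiple of the identity. Proposition 3.1 then gives $\approx0.225$, and Proposition 4.1 gives $25/112\approx0.223$ in the limit.

**Higher dimensions.** We have shown that $T_1>T_2>T_3$. We do not know whether $T_d$ is strictly decreasing for all $d$, or whether $T_3=3/16$.

## Appendix A: Proofs of Inequalities

### A.1 The Gaussian tail

Let $\varphi$ be the standard Gaussian density. For $s>0$, put
$$g(s)=\varphi(s)\,\frac{s^2+2}{s^3+3s}.$$
Differentiation gives
$$-g'(s)=\varphi(s)\Big(1+\frac{6}{(s^3+3s)^2}\Big)>\varphi(s).$$
Since $g(s)\to0$ as $s\to\infty$, it follows that $\overline\Phi(s)<g(s)$. At $s=2.25$ we have $\varphi(s)<0.032$ and $(s^2+2)/(s^3+3s)<0.39$. Hence $\overline\Phi(2.25)<0.0125$.

### A.2 Proof of inequality (7)

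Write $\lambda=\frac12+\delta$ with $\delta\ge0$, so that $\tau=\frac12+2\delta^2$. Then
$$L=3.1+4.2\delta,\qquad K=0.55+1.155\delta+0.09\delta^2+4.62\delta^3+7.56\delta^4 .$$
Expanding,
$$\begin{aligned}4K-0.21L^2&=0.1819-0.8484\delta-3.3444\delta^2+18.48\delta^3+30.24\delta^4\\&=30.24\delta^4+18.48(\delta-0.2)^2(\delta+0.2)+\big(0.3516\delta^2-0.1092\delta+0.03406\big).\end{aligned}$$
The first two terms are nonnegative. The quadratic is positive, because $0.1092^2<0.012<4\cdot0.3516\cdot0.03406$. This proves (7).
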